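\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\Br}{\operatorname{Br}}

\begin{document}
\title{$\A^1$-cylindricity does not specialize}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, ruledness, stable rationality and rationality all
pass from the generic fiber of a smooth projective family to its special
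fibers. We show that the property of containing an $\A^1$-cylinder, that is,
a dense open subset isomorphic to a product $Z\times\A^1$, does not. In every
dimension $n\geq5$, we construct a smooth projective family of complex
varieties over a curve in which exactly one fiber contains no
$\A^1$-cylinder. For large $n$, the fibers can be taken rationally connected.
Over number fields, specialization already fails for geometrically rational
threefolds, and this dimension is the smallest possible.
\end{abstract}

\maketitle

\section*{Introduction}

A variety is \emph{$\A^1$-cylindrical} when one of its dense open subsets is
isomorphic to the product of a variety with the affine line. For projective
varieties, this biregular strengthening of ruledness governs the existence of
additive group actions on affine cones \cite{KPZ13}. Much work has gone into
deciding which members of a given family have this property; see the surveys
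\cite{CPPZ21,DKKW26}. Among the general results on its behavior in families is
a theorem of Dubouloz and Kishimoto \cite{DK19}: over an uncountable field of
characteristic zero, if the general closed fibers are $\A^1$-cylindrical, then
so is the generic fiber after a finite extension of its field of definition.

This article concerns the passage from the generic fiber to the special ones.
Let $f:X\to T$ be a smooth projective morphism over a smooth curve, in
characteristic zero. If the generic fiber of $f$ is ruled, then all fibers are
ruled by a theorem of Matsusaka \cite[IV.1.6]{Ko96}. The same holds for stable
rationality by Nicaise and Shinder \cite{NS19}, and for rationality by
Kontsevich and Tschinkel \cite{KT19}. The specialization problem for cylinders
asks whether all fibers of $f$ are $\A^1$-cylindrical as soon as the generic
one is. The answer is positive for curves and surfaces, even over non closed
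fields, because for smooth projective surfaces $\A^1$-cylindricity is a
birational invariant by a theorem of Sawahara \cite{Sa22}; see Remark
\ref{rem:surfaces}. To our knowledge, the problem has remained undecided in
higher dimension. Our first result answers it in the negative.

\begin{thm}\label{thm:main}
For every $n\geq5$, there exist a Zariski open neighborhood $T$ of $0$ in
$\A^1_{\CC}$ and a smooth projective morphism $f:X\to T$ with connected fibers
of dimension $n$ such that:

a) The generic fiber of $f$ and all closed fibers $X_t$, $t\neq0$, are
$\A^1$-cylindrical.

b) The fiber $X_0$ contains no $\A^1$-cylinder.
\end{thm}

The closed fibers of these families are all birational to each other, so $X_0$
is not singled out by any birational or deformation invariant. The examples
come from a family of threefolds over a non closed field. We start with a form
$V$ of $\PP^1\times\PP^1\times\PP^1$ without rational point which acquires an
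$\A^1$-cylinder when a certain point $A$ of degree two is blown up. We first
blow up a curve $C_t\subset V$, which passes through $A$ only for $t=0$, and
then a point above $A$. For $t\neq0$, the resulting threefold dominates the
blow-up of $A$. For $t=0$, the Brauer group of the ground field forces any
$\A^1$-cylinder to extend to an open subset $Z\times\PP^1$, and such open
subsets are excluded by computing intersection numbers. This already gives
three-dimensional counterexamples over every number field (Corollary
\ref{cor:numberfield}).

The varieties we use for Theorem \ref{thm:main} are fibered in such threefolds
over abelian varieties, so their cylinders are automatically vertical. This
suggests asking whether specialization is restored for rationally connected
varieties. It is not:

\begin{thm}\label{thm:RC}
For all sufficiently large $n$, the morphism $f:X\to T$ in Theorem
\ref{thm:main} can be chosen with rationally connected fibers.
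\end{thm}

Here the abelian variety is replaced by a Fano variety of large index, and the
cylinders are controlled by means of Koll\'ar's degeneration to an inseparable
cyclic cover in positive characteristic \cite{Ko95}. We do not decide the
problem for complex families of relative dimension three or four, nor for
families of rational varieties.

Section one collects the facts on cylinders that we need. The threefolds are
constructed and studied in section two. In section three, we spread them out
to a smooth family of complex fivefolds and deduce Theorem \ref{thm:main} by a
base change. Theorem \ref{thm:RC} is obtained in section four from another
base change of the same family.

\section{Preliminaries}

A variety over a field $k$ is a geometrically integral separated $k$-scheme of
finite type. Fields have characteristic zero unless we say otherwise. An
\emph{$\A^1$-cylinder} in a $k$-variety $X$ is a pair $(Z,\varphi)$ where $Z$
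is a $k$-variety and $\varphi:Z\times\A^1\hookrightarrow X$ is an open
embedding defined over $k$. The fiber of a morphism over a point $t$, closed
or not, is always considered over the residue field $\kappa(t)$. We use the
same symbol for a divisor class and for its pull-backs.

\subsection{Birational morphisms and vertical cylinders}

A cylinder $(Z,\varphi)$ in $X$ is called \emph{vertical} for a morphism
$q:X\to B$ if $q\circ\varphi$ factors through the projection to $Z$. The
following facts can be found in \cite[\S2.2]{DK19} and \cite[Lemma 3]{DK18}.

\begin{lem}\label{lem:basic}
a) Let $X'\to X$ be a birational morphism of smooth projective $k$-varieties.
If $X$ is $\A^1$-cylindrical, then so is $X'$.

b) Let $q:X\to B$ be a dominant morphism of $k$-varieties with geometrically
integral generic fiber. This fiber is $\A^1$-cylindrical over $k(B)$ if and
only if $X$ contains a vertical $\A^1$-cylinder.
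\end{lem}

\begin{proof}
In a), the locus over which $X'\to X$ is not an isomorphism has codimension at
least two, so it misses a given cylinder once $Z$ has been shrunk. In b), a
vertical cylinder restricts to a cylinder in the generic fiber, and a cylinder
in the generic fiber spreads out over an open subset of $B$.
\end{proof}

\begin{rem}\label{rem:surfaces}
Let $X\to T$ be a smooth projective family of varieties of dimension at most
two over a smooth curve, with $\A^1$-cylindrical generic fiber. By
\cite[IV.1.6]{Ko96}, every fiber $X_t$ is ruled over $\kappa(t)$. So $X_t$ is
either $\PP^1$ or birational to $C\times\PP^1$ for a smooth projective curve
$C$. By \cite{Sa22}, if one of two birational smooth projective surfaces over
a perfect field contains an $\A^1$-cylinder, then so does the other. Hence
$X_t$ is $\A^1$-cylindrical.
\end{rem}

\subsection{The end of a cylinder}

Let $(Z,\varphi)$ be an $\A^1$-cylinder in a smooth projective $k$-variety
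$X$. The indeterminacy locus of the rational map
$Z\times\PP^1\dashrightarrow X$ has codimension at least two. After shrinking
$Z$, we may therefore assume that $\varphi$ extends to a morphism
$\overline{\varphi}:Z\times\PP^1\to X$. As is usual in the subject (see e.g.
\cite[\S1.2]{DKKW26}), obstructions come from the section at infinity.

\begin{defn}
The \emph{end} of $(Z,\varphi)$ is the closure in $X$ of
$\overline{\varphi}(Z\times\{\infty\})$. The cylinder is \emph{divisorial} if
its end has codimension one in $X$.
\end{defn}

\begin{lem}\label{lem:divisorial}
Suppose that $(Z,\varphi)$ is divisorial and let
$\ell=\overline{\varphi}(\{z\}\times\PP^1)$ for a general point
$z\in Z(\overline{k})$. Then $-K_X\cdot\ell=2$. Moreover, the function
$D\mapsto D\cdot\ell$ on $\operatorname{Pic}(X_{\overline{k}})$ is Galois
invariant and is nonnegative on effective classes.
\end{lem}

\begin{proof}
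The restriction of $\overline{\varphi}$ to $Z\times\{\infty\}$ is generically
finite, so after shrinking $Z$ the birational morphism $\overline{\varphi}$ is
quasi-finite. By Zariski's Main Theorem it is an open embedding, which gives
$-K_X\cdot\ell=2$. Since $Z_{\overline{k}}$ is connected, $D\cdot\ell$ does
not depend on $z$. The remaining assertions follow, because the curves $\ell$
are permuted by the Galois group and cover a dense open subset of
$X_{\overline{k}}$.
\end{proof}

\section{A family of threefolds over non closed fields}

\subsection{Twisted forms of $\PP^1\times\PP^1\times\PP^1$}\label{ss:forms}

In this subsection, $F$ is any field of characteristic different from $2$ and
$3$. Let $Q=(\PP^1)^3$, with affine coordinates $x_1,x_2,x_3$. Let $H_i$ be
the class of a fiber of the $i$-th projection and let $H=H_1+H_2+H_3$. We
identify $H^0(Q,H)$ with the space of polynomials of degree at most one in
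each $x_i$.

Let $\mathfrak{V}$ be the group of sign changes $x_i\mapsto\epsilon_ix_i$ with
$\epsilon_1\epsilon_2\epsilon_3=1$. Together with the cyclic permutations of
the coordinates, it generates a subgroup $\mathfrak{A}_4$ of $\mathrm{SO}_3$,
whose action on $Q$ commutes with the involution
$\sigma(x_1,x_2,x_3)=(x_1^{-1},x_2^{-1},x_3^{-1})$. We put
\[
G=\mathfrak{A}_4\times\langle\sigma\rangle .
\]
We linearize $H$ by letting $\mathfrak{A}_4$ act on polynomials by
substitution and $\sigma$ by $h\mapsto x_1x_2x_3\,(h\circ\sigma)$. The points
$\mathbf{0}=(0,0,0)$ and $\boldsymbol{\infty}=(\infty,\infty,\infty)$ form a
$G$-orbit.

Given a $G$-torsor $\tau$ over $F$, we call $V=(Q\times\tau)/G$ a \emph{twist}
of $Q$. The line bundle $H$ descends to $V$, and
$\{\mathbf{0},\boldsymbol{\infty}\}$ descends to an \'etale subscheme
$A\subset V$ of degree two. The quotient of $\tau$ by
$\mathfrak{V}\times\langle\sigma\rangle$ is the spectrum of a cyclic cubic
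\'etale $F$-algebra $L$, which describes the Galois action on
$\{H_1,H_2,H_3\}$.

Over any field $F'$ to which $L$ maps, $\tau$ reduces to a torsor under
$\mathfrak{V}\times\langle\sigma\rangle$, and $V_{F'}$ is a product of three
conics $V_1\times V_2\times V_3$. Let $a$ and $b_i$ be the square classes in
$F'$ attached to the projection onto $\langle\sigma\rangle$ and to the
character $\epsilon_i$. The invariant functions $u=\sqrt{b_i}\,(x_i+x_i^{-1})$
and $v=\sqrt{ab_i}\,(x_i-x_i^{-1})$ identify $V_i$ with the conic
$v^2=au^2-4ab_i$. Since $b_1b_2b_3$ is a square, we get
\begin{equation}\label{eq:symbols}
[V_i]=(a,b_i)\quad\text{and}\quad[V_1]+[V_2]+[V_3]=0\quad\text{in }\Br(F').
\end{equation}

\begin{defn}
The twist $V$ is \emph{admissible} if $L$ is a field and $V(F)=\emptyset$.
\end{defn}

For an admissible twist, the Galois group permutes the three classes $H_i$
transitively, and it exchanges the two geometric points of $A$. The next lemma
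is an elementary case of the results of Karpenko and Merkurjev on the
canonical dimension of products of Severi--Brauer varieties \cite{KM08}.

\begin{lem}\label{lem:incompressible}
If $V$ is admissible, then the image of every rational map
$V\dashrightarrow V$ defined over $F$ has dimension at least two.
\end{lem}

\begin{proof}
The $L$-conics $V_i$ are conjugate under $\operatorname{Gal}(L/F)$, and $V$ is
the Weil restriction of $V_1$. So $V_1(L)=V(F)$ is empty and the three classes
$[V_i]$ are nonzero. By \eqref{eq:symbols}, they generate a subgroup of order
four of $\Br(L)$.

Let $\Sigma\subset V$ be the closure of the image. It is geometrically
integral because $F(\Sigma)\subset F(V)$. Each $V_i$ has a point over
$L(\Sigma)$, so the kernel of $\Br(L)\to\Br(L(\Sigma))$ has order at least
four. In particular $\Sigma$ is not a point. If $\Sigma$ were a curve, then by
L\"uroth's theorem applied over a separable closure of $F$, $L(\Sigma)$ would
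be the function field of a smooth conic. The kernel would then be generated by
the class of this conic \cite[Theorem 5.4.1]{GS06} and would have order at
most two.
\end{proof}

\subsection{Construction of the family}\label{ss:family}

Now let $F$ be of characteristic zero and let $V$ be a twist of $Q$ over $F$.
Choose sections $h_1,h_2,g\in H^0(V,H)$ such that
\begin{equation}\label{eq:data}
C_0=\{h_1=h_2=0\}\text{ is a smooth curve containing }A,
\text{ and }g\text{ has no zero on }A.
\end{equation}
Such sections exist by Bertini's theorem, since the sections of $H$ vanishing
on $A$ cut out $A$ as a scheme. For every $t\in F$ such that
$C_t=\{h_1=h_2+tg=0\}$ is a smooth curve, the blow-up of $V$ along $C_t$ is
the smooth hypersurface
\[
W_t=\{s_1h_1+s_2(h_2+tg)=0\}\subset V\times\PP^1_{[s_1:s_2]}.
\]
It contains $\tilde{A}=A\times\{[1:0]\}$, and we let $Y_t$ be the blow-up of
$W_t$ along $\tilde{A}$.

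This construction commutes with field extensions, and it can be done in
family. Namely, the $W_t$ are the fibers of a smooth projective morphism
$W\to T$ over an open neighborhood $T$ of $0$ in $\A^1_F$. Since
$\tilde{A}\times T$ is smooth over $T$, its blow-up in $W$ is a smooth
projective family $Y\to T$ with fibers $Y_t$.

\begin{prop}\label{prop:general}
For $t\neq0$, the threefold $Y_t$ is $\A^1$-cylindrical.
\end{prop}

\begin{proof}
In the blow-up of $Q$ at $\mathbf{0}$ and $\boldsymbol{\infty}$, consider the
union $\Omega$ of the closures of the orbits of the diagonal action of $\Gm$
on the torus $\Gm^3\subset Q$. It is a $G$-stable open subset, which the
functions $(x_2/x_1,x_3/x_1;x_1)$ identify with $\Gm^2\times\PP^1$. The
projection $\Omega\to\Gm^2$ is $G$-equivariant, and $H$ has degree three on
its fibers. After twisting, we obtain an open subset of the blow-up
$\mathrm{Bl}_AV$ which is a smooth conic bundle over a surface. Its generic
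fiber carries a line bundle of odd degree, hence is a projective line. So
$\mathrm{Bl}_AV$ is $\A^1$-cylindrical.

For $t\neq0$, the curve $C_t$ is disjoint from $A$. Thus $Y_t$ is the blow-up
of $\mathrm{Bl}_AV$ along $C_t$, and Lemma \ref{lem:basic} a) applies.
\end{proof}

\subsection{The special fiber}

Let $E$ be the pull-back to $Y_0$ of the exceptional divisor of $W_0\to V$,
and let $R$ be the exceptional divisor of $Y_0\to W_0$. Since $A\subset C_0$,
the center $\tilde{A}$ lies on the exceptional divisor of $W_0\to V$. It also
lies on the divisor $\{s_2=0\}$, whose class is $H-E$. Therefore the classes
\[
R,\qquad E-R,\qquad D=H-E-R
\]
are effective on $Y_0$, and
\begin{equation}\label{eq:canonical}
-K_{Y_0}=2H-E-2R=2D+E.
\end{equation}

\begin{prop}\label{prop:special}
If $V$ is admissible, then $Y_0$ contains no $\A^1$-cylinder.
\end{prop}

\begin{proof}
Suppose that $(Z,\varphi)$ is an $\A^1$-cylinder in $Y_0$. Lemma
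\ref{lem:incompressible}, applied to the composition
\[
V\dashrightarrow Y_0\dashrightarrow Z
\xrightarrow{\ \overline{\varphi}(\cdot,\infty)\ }Y_0\longrightarrow V,
\]
shows that the cylinder is divisorial. Let $\ell$ be as in Lemma
\ref{lem:divisorial}. The three classes $H_i$ are conjugate, and so are the
two geometric components of $R$. Hence $H\cdot\ell=3d$ and $R\cdot\ell=2m$ for
some integers $d,m\geq0$. Put $e=E\cdot\ell$ and $\delta=D\cdot\ell$. Then
\[
\delta\geq0,\qquad e\geq2m,\qquad 3d=\delta+e+2m,\qquad 2\delta+e=2,
\]
the last equality coming from \eqref{eq:canonical}. If $(\delta,e)=(1,0)$,
then $m=0$ and $3d=1$. If $(\delta,e)=(0,2)$, then $m\in\{0,1\}$ and
$3d\in\{2,4\}$. Both cases are impossible.
\end{proof}

\begin{cor}\label{cor:numberfield}
Over every number field $k$, there is a smooth projective family $Y\to T$ of
geometrically rational threefolds, over an open neighborhood $T$ of $0$ in
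$\A^1_k$, such that $Y_0$ is not $\A^1$-cylindrical while all the other
fibers, including the generic one, are.
\end{cor}

\begin{proof}
By Proposition \ref{prop:special}, and by Proposition \ref{prop:general}
applied over the fields $\kappa(t)$, it suffices to find an admissible twist
over $k$. Let $k'/k$ be a Galois extension with group $\mathfrak{A}_4$. By
Chebotarev's theorem, there is an odd prime $\mathfrak{p}$ of $k$, unramified
in $k'$, whose Frobenius elements have order two. Let $a\in k$ be a
uniformizer at $\mathfrak{p}$ and let $V$ be the twist defined by
$k'\otimes_kk(\sqrt{a})$. Then $L$ is the cubic subfield of $k'$, and it
embeds in $k_{\mathfrak{p}}$. Over $k_{\mathfrak{p}}$, some $b_i$ is the class
of a non-square unit, so that $(a,b_i)\neq0$. Thus $V(k_{\mathfrak{p}})$ is
empty.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

To pass from threefolds over a function field to complex varieties, we need
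projective models of the $Y_t$ which still form a smooth family at $t=0$. We
obtain them by carrying out the construction of \S\ref{ss:family}
$G$-equivariantly over a complete base.

\subsection{An equivariant family over a conic}

Consider the following sections of $H$ on $Q_{\CC}$:
\[
p_0=1+x_1x_2x_3,\qquad p_1=x_1+x_2x_3,\qquad p_2=x_2+x_1x_3,
\qquad p_3=x_3+x_1x_2.
\]
They are all $\sigma$-invariant. The group $\mathfrak{A}_4$ fixes $p_0$ and
transforms $p=(p_1,p_2,p_3)$ in the same way as $(x_1,x_2,x_3)$.

Let $\Gamma=\{\xi_1^2+\xi_2^2+\xi_3^2=0\}\subset\PP^2$, and let
$\mathcal{U}\subset\Gamma\times\CC^3$ be the rank two vector bundle whose
fiber over $[\xi]$ is the orthogonal $\xi^{\perp}$ for the standard symmetric
bilinear form. For $u\in\xi^{\perp}$, the cross product $\xi\times u$ is a
multiple $\lambda(u)\xi$ of $\xi$. This defines an $\mathrm{SO}_3$-invariant
surjection $\lambda:\mathcal{U}\to\mathcal{O}_{\Gamma}$, whose kernel over
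$[\xi]$ is $\CC\xi$. Letting $\sigma$ act trivially on $\Gamma$ and
$\mathcal{U}$, we get for every $t\in\CC$ a $G$-equivariant homomorphism
\[
\psi_t:\mathcal{U}\to H^0(Q,H)\otimes\mathcal{O}_{\Gamma},\qquad
u\mapsto u_1p_1+u_2p_2+u_3p_3+t\lambda(u)p_0.
\]
We view it as a section of $H\boxtimes\mathcal{U}^{\vee}$ on $Q\times\Gamma$
and denote its zero scheme by $\mathcal{C}_t$.

\begin{lem}\label{lem:smooth}
The scheme $\mathcal{C}_0$ is a smooth surface.
\end{lem}

\begin{proof}
We first determine the common zeros of $p_1,p_2,p_3$. The group $G$ permutes
the six components of $Q\setminus\Gm^3$ transitively. On the component
$\{x_1=0\}$, the three sections restrict to the forms $x_2x_3$, $x_2$, $x_3$
of bidegree $(1,1)$, whose only common zero is $\mathbf{0}$. On $\Gm^3$, put
$\pi=x_1x_2x_3$. The equations read $x_i^2=-\pi$, and their solutions are the
four points $(\pm1,\pm1,\pm1)$ with $\pi=-1$. Altogether we find a set
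$\Delta$ of six points, and since $H^3=6$, the scheme $\{p=0\}$ is reduced.

It follows that
$\tilde{Q}=\{(x,[\xi]):p(x)\in\CC\xi\}\subset Q\times\PP^2$ is the blow-up of
$Q$ along $\Delta$. Since the fiber of $\mathcal{U}^{\vee}$ over $[\xi]$ is
$\CC^3/\CC\xi$, the scheme $\mathcal{C}_0$ is the inverse image of $\Gamma$ by
$\tilde{Q}\to\PP^2$. This morphism maps each exceptional divisor
isomorphically onto $\PP^2$, so it is smooth along these divisors. It remains
to check that the surface
\[
\Theta=\{p_1^2+p_2^2+p_3^2=0\}\subset Q
\]
is smooth outside $\Delta$.

The intersection of $\Theta$ with $\{x_1=0\}$ is the curve
$x_2^2+x_3^2+x_2^2x_3^2=0$ of bidegree $(2,2)$. The complement of $\mathbf{0}$
in this curve is the smooth affine conic $x_2^{-2}+x_3^{-2}+1=0$ in the
coordinates $x_2^{-1},x_3^{-1}$. By symmetry, we are left with the points of
$\Gm^3$. Put $y_i=x_i^2$, and let $e_1,e_2$ be the first two elementary
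symmetric functions of the $y_i$. The equation of $\Theta$ is
$e_1+e_2+6\pi=0$, and at a singular point we have in addition
\[
y_i(1+y_j+y_k)+3\pi=0\qquad\text{for }\{i,j,k\}=\{1,2,3\}.
\]
The sum of these equations, together with that of $\Theta$, gives
$e_1=e_2=-3\pi$. Their differences give $(y_i-y_j)(1+y_k)=0$. If the $y_i$ are
all equal, then $y_i=1$ and $\pi=-1$, so the point is in $\Delta$. Otherwise
two of them equal $-1$, say $y_2=y_3=-1$. Then $e_1=e_2$ forces $y_1=1$, and
$\pi=1/3$. This contradicts $\pi^2=y_1y_2y_3=1$.
\end{proof}

By properness, the $\mathcal{C}_t$ form a smooth family of surfaces over an
open neighborhood $T$ of $0$ in $\A^1_{\CC}$. Write $\PP(\mathcal{U})$ for the
bundle of lines in $\mathcal{U}$. The blow-up of $Q\times\Gamma\times T$ along
this family is
\[
\mathcal{W}=\{(x,[u],t):\psi_t(u)(x)=0\}\subset
Q\times\PP(\mathcal{U})\times T.
\]
Since $p_1,p_2,p_3$ vanish at $\mathbf{0}$ and $\boldsymbol{\infty}$, it
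contains the $G$-stable subscheme
$\{\mathbf{0},\boldsymbol{\infty}\}\times\PP(\ker\lambda)\times T$, which is
smooth over $T$. Blowing it up, we obtain a smooth projective family of
fourfolds $\mathcal{Y}\to T$ with a fiberwise action of $G$ and an equivariant
morphism to $\Gamma$.

\subsection{A smooth family of fivefolds}

Let $G$ act on $\tilde{P}=\Gamma\times\PP^1$, where $\mathfrak{A}_4$ acts on
the first factor and $\sigma$ acts on the second one by $z\mapsto-z$. The
quotient $P=\tilde{P}/G$ is isomorphic to $\PP^1\times\PP^1$. Over a dense
open subset $P^{\circ}$, the quotient map restricts to a $G$-torsor
$\tilde{P}^{\circ}\to P^{\circ}$. From now on, $V$ denotes the corresponding
twist of $Q$ over the function field of $P$.

\begin{prop}\label{prop:seed}
There exist a smooth projective family of fivefolds $M\to T$, a morphism
$\mu:M\to P$, and sections $h_1,h_2,g$ on $V$ satisfying \eqref{eq:data}, with
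the following properties:

a) For every point $t\in T$, closed or not, $M_t\to P_{\kappa(t)}$ is
surjective with connected fibers, and its generic fiber is the threefold $Y_t$
over $\kappa(t)(P)$.

b) Over $P^{\circ}$, the morphism $M_0\to P$ factors through a birational
morphism onto $(Q\times\tilde{P}^{\circ})/G$.
\end{prop}

\begin{proof}
Put $\mathcal{Y}'=\mathcal{Y}\times\PP^1$, which maps equivariantly to
$\tilde{P}$. Let $M\to\mathcal{Y}'/G$ be the functorial resolution of
singularities. It is projective, it is an isomorphism over the smooth locus,
and its formation commutes with smooth morphisms \cite[Theorem 3.36]{Ko07}.

We claim that $M$ is smooth over $T$. Let $y\in\mathcal{Y}'$ be a closed point
with stabilizer $I$, and let $\A^5$ be the tangent space at $y$ to the fiber
of $\mathcal{Y}'\to T$. Lifting the linear forms on $\A^5$ equivariantly to
functions near $y$, we get an $I$-equivariant $T$-morphism from an invariant
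neighborhood $U$ of $y$ to $\A^5\times T$ which is \'etale at $y$. The
morphisms from $U/I$ to $\mathcal{Y}'/G$ and to $(\A^5/I)\times T$ are then
both \'etale at the image of $y$. By functoriality, $M$ is \'etale locally
isomorphic over $T$ to the product of $T$ with the resolution of $\A^5/I$.
This proves the claim.

The morphism $\mathcal{Y}'\to\tilde{P}\times T$ is surjective with connected
fibers, and so is the resolution of the normal variety $\mathcal{Y}'/G$. Hence
the same holds for $M\to P\times T$. Over $P^{\circ}$, the action of $G$ is
free and $M$ coincides with $\mathcal{Y}'/G$, which gives b).

Over the generic point of $P$, the pair $(\mathcal{U},\lambda)$ descends to a
two-dimensional $\CC(P)$-vector space with a nonzero linear form. Choose a
basis $u',u''$ with $\lambda(u')=0$ and $\lambda(u'')=1$, and put
$h_1=\psi_0(u')$, $h_2=\psi_0(u'')$ and $g=p_0$. Then $\psi_t(u')=h_1$ and
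$\psi_t(u'')=h_2+tg$. The curve $C_t$ is smooth, because after a field
extension it becomes isomorphic to the generic fiber of
$\mathcal{C}_t\to\Gamma_{\kappa(t)}$. So \eqref{eq:data} holds, and the two
blow-ups defining $\mathcal{Y}$ descend to the two blow-ups defining $Y_t$.
\end{proof}

\subsection{Base change}\label{ss:basechange}

The $G$-cover $\tilde{P}\to P$ and the twist $V$ make sense over any field of
characteristic different from $2$ and $3$. We will need the next lemma in this
generality in section four.

\begin{lem}\label{lem:admissible}
Let $k$ be an algebraically closed field of characteristic different from $2$
and $3$. There are two points $c_1,c_2\in P(k)$ with the following property:
if a morphism of $k$-varieties $\beta:B\to P$ is smooth at some point of
$\beta^{-1}(c_1)$ and at some point of $\beta^{-1}(c_2)$, then $V_{k(B)}$ is
admissible.
\end{lem}

\begin{proof}
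The quotient $P'$ of $\tilde{P}$ by $\mathfrak{V}\times\langle\sigma\rangle$
is the product of the line $\{\eta_1+\eta_2+\eta_3=0\}\subset\PP^2$, where
$\eta_i=\xi_i^2$, and of the projective line with coordinate $a=z^2$. We have
$L=k(P')$, and in \eqref{eq:symbols} we can take $b_1=\eta_2/\eta_3$.

Let $c_1$ be a branch point of the cyclic triple cover $P'\to P$. The field
$L$ is obtained by adjoining to $k(P)$ a cube root of a local coordinate at
$c_1$. The pull-back of this coordinate to $B$ vanishes to order one along a
divisor, so it is not a cube. Thus $L\otimes_{k(P)}k(B)$ is a field.

Let $c_2$ be the image of the point $\eta=[1:0:-1]$, $a=0$ of $P'$. At this
point, $P'\to P$ is \'etale and $a,b_1$ are local coordinates. The completed
local ring of $B$ at a point above $c_2$ where $\beta$ is smooth is therefore
a power series ring having $a$ and $b_1$ among its variables. Over its field
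of fractions, the class $(a,b_1)$ is nonzero, since its residue along $a=0$ is
the class of the non-square $b_1$. So $V$ has no point over this field, and a
fortiori none over $k(B)$.
\end{proof}

Let $B$ be a smooth complex projective variety of dimension $n-3$, and let
$\beta:B\to P$ be a surjective morphism such that $M_0\times_PB$ is smooth of
dimension $n$. Put
\[
X=M\times_PB .
\]
This scheme is locally defined by two equations in $M\times B$, and its fiber
$X_0$ is smooth of the expected dimension. So after shrinking $T$ around $0$,
the morphism $f:X\to T$ is smooth and projective of relative dimension $n$.
Its fibers are connected, since they map onto $B$ with connected fibers. The
generic fiber of $X_t\to B_{\kappa(t)}$ is obtained from $Y_t$ by a field
extension. By Proposition \ref{prop:general} and Lemma \ref{lem:basic} b), $f$
satisfies assertion a) of Theorem \ref{thm:main}. By Proposition
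\ref{prop:special} and the same lemma,
\begin{equation}\label{eq:novertical}
\text{if }V_{\CC(B)}\text{ is admissible, then no }\A^1\text{-cylinder in }
X_0\text{ is vertical for }X_0\to B.
\end{equation}

We can now finish the proof of Theorem \ref{thm:main}. Let $J$ be an elliptic
curve and let $B=J^{n-3}$, where $n\geq5$. Let $\beta$ be the composition of a
projection $B\to J\times J$, of a product of two double covers
$J\times J\to P$, and of a general element of
$\mathrm{PGL}_2\times\mathrm{PGL}_2$. By Kleiman's transversality theorem
\cite{Kl74}, $M_0\times_PB$ is smooth of dimension $n$. Moreover $\beta$ is
smooth over $c_1$ and $c_2$, so that $V_{\CC(B)}$ is admissible by Lemma
\ref{lem:admissible}. Every morphism $\A^1\to B$ is constant, hence every
$\A^1$-cylinder in $X_0$ is vertical. By \eqref{eq:novertical}, there is none.
\qed

\section{Proof of Theorem \ref{thm:RC}}

We apply the construction of \S\ref{ss:basechange} to a rationally connected
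variety $B$. The main point is to show that all cylinders in $X_0$ are
divisorial, which we do by reduction modulo $5$. Their verticality then
follows from the adjunction formula. Throughout this section, we fix an
isomorphism of fields $\CC\simeq\overline{\mathbb{Q}}_5$. We denote by
$O\subset\CC$ the corresponding valuation ring and by
$\kappa=\overline{\mathbb{F}}_5$ its residue field.

\subsection{Reduction of rational curves}

A $\kappa$-variety of dimension $N$ is \emph{separably uniruled} if it is the
target of a separable dominant rational map from $Z'\times\PP^1$, for some
variety $Z'$ of dimension $N-1$. We use the following theorem of Koll\'ar
(\cite{Ko95}, \cite[V.5.7 and V.5.11]{Ko96}): if $N\geq3$ and $5r>N+1$, then
for a general form $\Phi$ of degree $5r$ in $N+1$ variables over $\kappa$, the
variety
\[
\{w^5=\Phi\}\subset\PP(1^{N+1},r)
\]
is not separably uniruled. Chen and Stapleton \cite{CS21} have used
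degenerations of this kind to constrain rational self-maps of Fano varieties.
We combine them with the usual specialization argument for $R$-equivalence
(cf. \cite{Ko04}), in the following form.

\begin{lem}\label{lem:reduction}
Let $\mathcal{S}$ be a projective $O$-scheme whose special fiber
$\mathcal{S}_{\kappa}$ is a variety which is not separably uniruled. Let $K$
be a valued field extension of $\CC$ with the same value group, and let $K_0$
be its residue field. Let $\gamma:\PP^1_K\to\mathcal{S}_K$ be a $K$-morphism.
Suppose that the reduction $\overline{y}\in\mathcal{S}_{\kappa}(K_0)$ of
$\gamma(0)$ lies over the generic point of $\mathcal{S}_{\kappa}$ and makes
$K_0$ a finitely generated separable extension of
$\kappa(\mathcal{S}_{\kappa})$. Then the reduction of $\gamma(\infty)$ is also
$\overline{y}$.
\end{lem}

\begin{proof}
We first show that every $K_0$-morphism
$\gamma_0:\PP^1_{K_0}\to\mathcal{S}_{K_0}$ with $\gamma_0(0)=\overline{y}$ is
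constant. Suppose that it is not. After factoring out a map
$z\mapsto z^{5^j}$, we can assume that its derivative is not identically zero.
Spread $\gamma_0$ out to a morphism $u:Z_0\times\PP^1\to\mathcal{S}_{\kappa}$,
where $Z_0$ is a smooth $\kappa$-variety with function field $K_0$. The
restriction of $u$ to $Z_0\times\{0\}$ is dominant and separable. So at a
general point $(\zeta,z)$, the differential of $u$ is surjective, and it is
nonzero in the direction of $\PP^1$. We can therefore choose a subvariety
$Z'\subset Z_0$ of dimension $\dim\mathcal{S}_{\kappa}-1$, smooth at $\zeta$,
such that $u|_{Z'\times\PP^1}$ is \'etale at $(\zeta,z)$. This contradicts the
hypothesis on $\mathcal{S}_{\kappa}$.

Now embed $\mathcal{S}$ in $\PP^q_O$ and write
$\gamma(z)=[v_0+v_1z+\dots+v_ez^e]$, with $v_i\in K^{q+1}$ and
$v_0,v_e\neq0$. Let $\nu_i$ be the least valuation of a coordinate of $v_i$.
Let $i<j$ be the abscissas of two consecutive vertices of the lower convex
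hull of the points $(m,\nu_m)$. Since the value group of $\CC$ is divisible,
there exist $\alpha,\alpha'\in\CC^*$ such that the vectors
$\alpha'\alpha^mv_m$ are all integral, with zero reduction for $m\notin[i,j]$
and nonzero reduction for $m=i,j$. The reduction of
$\sum\alpha'\alpha^mv_mz^m$ satisfies the equations of $\mathcal{S}$. It thus
defines a morphism $\PP^1_{K_0}\to\mathcal{S}_{K_0}$, which sends $0$ and
$\infty$ to the reductions of $[v_i]$ and $[v_j]$. By the first part of the
proof and induction along the polygon, all these morphisms are constant with
value $\overline{y}$. In particular $\gamma(\infty)=[v_e]$ reduces to
$\overline{y}$.
\end{proof}

\subsection{Choice of the base}

The actions of $G$ on $Q$ and $\tilde{P}$ are defined over $O$, in which
$|G|=24$ is invertible. So $P$ has a model
$P_O=\tilde{P}_O/G\simeq\PP^1_O\times\PP^1_O$ whose special fiber is
$\tilde{P}_{\kappa}/G$. Let $[\rho_1:\rho_2]$ and $[\rho_3:\rho_4]$ be
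coordinates on its two factors, and let $P_1,P_2$ be the classes of the fibers
of the two projections. By \eqref{eq:canonical}, the direct image of
$\mathcal{O}(-K_{M_0})$ on $P$ is nonzero. We can therefore fix an integer
$c\geq0$ such that the class $-K_{M_0}+c(P_1+P_2)$ is effective.

Put $N=n-3$, $r=\lfloor(N+1)/5\rfloor+1$ and $\iota=N+1-4r$. Then $5r>N+1$,
and $\iota$ tends to infinity with $n$. We assume that $n$ is so large that
\[
\iota\geq2c+7 .
\]
Given a form $\Phi$ of degree $5r$ and linear forms $l_1,\dots,l_4$ in $N+1$
variables over $O$, let
\[
\mathcal{S}=\{w^5=\Phi\}\subset\PP_O(1^{N+1},r),\qquad S=\mathcal{S}_{\CC},
\]
\[
B=\{\rho_1l_1+\rho_2l_2=\rho_3l_3+\rho_4l_4=0\}\subset S\times P,
\]
and let $\beta:B\to P$ be the projection. We choose these forms so that the
following hold:

\smallskip
(i) The schemes $S$, $B$ and $M_0\times_PB$ are smooth, of dimensions $N$, $N$
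and $n$.

(ii) The special fiber $\mathcal{S}_{\kappa}$ is a variety which is not
separably uniruled.

(iii) Each of $S$ and $\mathcal{S}_{\kappa}$ has a smooth point at which
$l_1,\dots,l_4$ vanish and have independent differentials.

\smallskip
This is possible. Indeed, the conditions over $\CC$ hold on a dense open
subset of the space of forms by Bertini's theorem, since each equation of $B$
is a general member of a base point free linear system on $S\times P$ and on
$S\times M_0$. Over $\kappa$, condition (ii) holds for a general $\Phi$ by
Koll\'ar's theorem. The map $\mathcal{S}_{\kappa}\to\PP^N_{\kappa}$ has rank
$N-1\geq4$ at a general point, so the $l_i$ can then be chosen to satisfy
(iii). Finally, the lifts to $O$ of given forms over $\kappa$ are Zariski
dense in the space of forms over $\CC$.

The variety $S$ is Fano, with $-K_S=\iota\Lambda$ where $\Lambda$ is the
pull-back of the hyperplane class of $\PP^N$. Hence it is rationally connected
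\cite[V.2.13]{Ko96}. The morphism $B\to S$ has connected fibers and is an
isomorphism over a dense open subset, so $B$ is a smooth projective variety
birational to $S$. Let $f:X\to T$ be the family attached to $\beta$ in
\S\ref{ss:basechange}. Each closed fiber $X_t$ maps onto $B$ with rational
general fibers, so it is rationally connected by \cite[Corollary 1.3]{GHS03}.
It remains to prove that $X_0$ contains no $\A^1$-cylinder.

Let $s$ be a point of $S$ or of $\mathcal{S}_{\kappa}$ as in (iii). Over a
neighborhood of $s$, the two equations of $B$ define the blow-up of two
transversal smooth centers of codimension two. This blow-up contains
$\{s\}\times P$, and its projection to $P$ is smooth along this section. By
Lemma \ref{lem:admissible}, we conclude that
\begin{equation}\label{eq:bothadmissible}
\text{the twists }V_{\CC(S)}\text{ and }V_{F_0},\text{ where }
F_0=\kappa(\mathcal{S}_{\kappa}),\text{ are both admissible.}
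\end{equation}

\subsection{Cylinders in the special fiber}

\begin{lem}\label{lem:RCdivisorial}
Every $\A^1$-cylinder $(Z,\varphi)$ in $X_0$ is divisorial.
\end{lem}

\begin{proof}
Let $\mathcal{S}^{\circ}\subset\mathcal{S}$ be the open subset on which
$\mathcal{S}$ is smooth over $O$ and on which $([l_2:-l_1],[l_4:-l_3])$
defines a morphism to the locus of $P_O$ where $\tilde{P}_O\to P_O$ is a
$G$-torsor. It meets $\mathcal{S}_{\kappa}$ by (iii). Twisting $Q_O$ by the
pull-back of this torsor, we get a smooth projective morphism
$\mathcal{V}\to\mathcal{S}^{\circ}$. Its fiber over the generic point of
$\mathcal{S}_{\kappa}$ is $V_{F_0}$. By Proposition \ref{prop:seed} b), the
morphism $X_0\to S$ factors over $\mathcal{S}^{\circ}_{\CC}$ through a
birational morphism onto $\mathcal{V}_{\CC}$.

The scheme $\mathcal{V}$ is smooth over $O$, with integral special fiber. Its
local ring $O_K$ at the generic point of $\mathcal{V}_{\kappa}$ is therefore a
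valuation ring of $K=\CC(X_0)$ with the same value group as $O$; this is seen
by descending $\mathcal{V}$ to the rings of integers of finite extensions of
$\mathbb{Q}_5$. The residue field of $O_K$ is $K_0=F_0(V_{F_0})$, a finitely
generated separable extension of $F_0$.

Write the generic point of $X_0$ as $\varphi(\zeta,z_0)$, with $\zeta\in Z(K)$
and $z_0\in K$, and let
\[
\gamma:\PP^1_K\to(X_0)_K,\qquad z\mapsto\overline{\varphi}(\zeta,z_0+z).
\]
Then $\gamma(0)$ is the generic point of $X_0$, and $\gamma(\infty)$ lies over
the generic point of the end $\Sigma$ of the cylinder. The image of
$\gamma(0)$ in $S(K)$ reduces to the point
$\overline{y}\in\mathcal{S}_{\kappa}(K_0)$ given by the inclusion
$F_0\subset K_0$. By Lemma \ref{lem:reduction}, the image of $\gamma(\infty)$
in $S(K)$ reduces to $\overline{y}$ as well. In particular, it belongs to
$\mathcal{S}^{\circ}(O_K)$. So $\gamma(\infty)$ has an image in
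$\mathcal{V}(K)$, which extends by properness to a point
$v\in\mathcal{V}(O_K)$. The reduction of $v$ lies over $\overline{y}$. In
other words, it is a rational map $V_{F_0}\dashrightarrow V_{F_0}$ defined
over $F_0$.

By \eqref{eq:bothadmissible} and Lemma \ref{lem:incompressible}, the image of
this map has dimension at least two over $F_0$. Hence $v$ sends the closed
point of $\operatorname{Spec}(O_K)$ to a point of $\mathcal{V}_{\kappa}$ whose
residue field has transcendence degree at least $N+2$ over $\kappa$. Choose
$N+2$ local functions on $\mathcal{V}$ at this point whose residues are
algebraically independent over $\kappa$. Their pull-backs by $v$ are
algebraically independent over $\CC$, because a nontrivial relation could be
scaled so as to have a nonzero reduction. These pull-backs belong to
$\CC(\Sigma)\subset K$, so that $\dim\Sigma\geq N+2=n-1$.
\end{proof}

Suppose now that $X_0$ contains an $\A^1$-cylinder. It is divisorial by Lemma
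\ref{lem:RCdivisorial}; let $\ell$ be as in Lemma \ref{lem:divisorial}. The
variety $X_0$ is the complete intersection in $M_0\times S$ of two divisors of
classes $\Lambda+P_1$ and $\Lambda+P_2$. By adjunction,
\[
-K_{X_0}=\bigl(-K_{M_0}+c(P_1+P_2)\bigr)+(c+1)(\Lambda-P_1)
+(c+1)(\Lambda-P_2)+(\iota-2c-4)\Lambda .
\]
The first term is effective, because $X_0\to M_0$ is surjective. The classes
$\Lambda-P_1$ and $\Lambda-P_2$ are effective too: they have the nonzero
sections $l_1/\rho_2=-l_2/\rho_1$ and $l_3/\rho_4=-l_4/\rho_3$. Since
$\iota-2c-4\geq3$, Lemma \ref{lem:divisorial} gives
$2\geq3\,\Lambda\cdot\ell$, whence $\Lambda\cdot\ell=0$. As $\Lambda$ is ample
on $S$, the cylinder is vertical for $X_0\to S$. After shrinking $Z$, it is
then vertical for $X_0\to B$. This contradicts \eqref{eq:novertical} and
\eqref{eq:bothadmissible}, and Theorem \ref{thm:RC} is proved. \qed

\end{document}
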